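\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Prolongation algebras of the Landau--Lifshitz hierarchy]
{Prolongation Lie algebras of all flows of the multicomponent Landau--Lifshitz hierarchy}
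\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wahlquist--Estabrook algebra of the third-order $n$-component Landau--Lifshitz system was found by Igonin, van de Leur, Manno and Trushkov. We compute it for every flow of odd order $d\ge3$ in the Golubchik--Sokolov hierarchy, for any $n\ge 3$ and any symmetric anisotropy matrix. It does not depend on the flow.

More generally, for every flow and every $p$ we determine exactly the Lie algebra that classifies zero-curvature representations of jet order $\le p$. It depends on the flow only through one central element, which is present when $2p>d$.

We also prove a converse for $n\ge5$. Among all systems obtained from an isotropic flow by adding lower terms of odd weight, the flows of the hierarchy are the only ones with an infinite-dimensional Wahlquist--Estabrook algebra.
\end{abstract}

\maketitle

\section{Introduction}

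\subsection{The problem and a summary of the results}

For a $(1+1)$-dimensional evolution PDE, the method of Wahlquist and Estabrook~\cite{WE} produces a Lie algebra, the \emph{WE algebra}. Its representations are the zero-curvature representations (ZCRs)
\[
D_xB-D_tA+[A,B]=0
\]
in which $A$ contains no derivatives of the unknown functions. If $A$ may contain derivatives of order $\le p$, and ZCRs are taken up to gauge equivalence, one obtains larger algebras $\W^p$. This idea is due to Igonin~\cite{I}. Allowing also explicit dependence on $x,t$ leads to the algebras $\mathbb F^p$ studied by Igonin and Manno~\cite{IM}.

Golubchik and Sokolov~\cite{GS} introduced the system
\begin{equation}\label{third}
S_t=\Big(S_{xx}+\tfrac32\langle S_x,S_x\rangle S\Big)_x+\tfrac32\langle S,RS\rangle S_x,
\qquad \langle S,S\rangle=1,
\end{equation}
for a vector $S=(s^1,\dots,s^n)$. For $R=\mathrm{diag}(r_1,\dots,r_n)$ with distinct $r_i$, the following is known.
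\begin{itemize}
\item Igonin, van de Leur, Manno and Trushkov~\cite{ILMT} proved that for $n\ge3$ the WE algebra of~\eqref{third} is $\C^2\oplus L(n)$. Here $L(n)$ consists of matrix functions on the curve $\lambda_i^2-\lambda_j^2=r_j-r_i$. The algebra $L(3)$ goes back to Roelofs and Martini~\cite{RM} and is studied further in~\cite{LO}.
\item Igonin and Manno~\cite{IM} proved that for $n\ge4$ and $p\ge1$ the algebra $\mathbb F^p$ of~\eqref{third} is $L(n)\oplus\so_{n-1}$ modulo a nilpotent ideal.
\end{itemize}

System~\eqref{third} is the first nontrivial member of an infinite hierarchy~\cite{GS,Skr}. The results above rest on explicit integration of the determining equations for this one member. To our knowledge, even the WE algebra was not known for any higher member.

In this paper we compute $\W^p$ and $\mathbb F^p$ for all flows of the hierarchy and all $p$. No ideal is factored out, and $R$ may have multiple eigenvalues or be non-diagonalizable. We also show that the WE algebra singles out the hierarchy in a class of systems with arbitrary functional coefficients.

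\subsection{Precise statements and an outline of the proofs}

Let $R$ be a complex symmetric $n\times n$ matrix. For $y,y'\in\C^n$ set
\[
\hat y=\begin{pmatrix}0&y\\ y^T&0\end{pmatrix}\in\so_{n,1},\qquad
y\wedge y'=yy'^T-y'y^T\in\so_n\subset\so_{n,1}.
\]
Then $[\hat y,\hat y']=y\wedge y'$, and $[X,\hat y]=\widehat{Xy}$ for $X\in\so_n$. Put $\Lambda=z(1-Rz^{-2})^{1/2}$, a formal series in $z^{-1}$. The elements
\begin{equation}\label{LR}
z^{2k}\,\widehat{\Lambda y},\qquad z^{2k}\,\Lambda y\wedge\Lambda y',\qquad k\ge0,
\end{equation}
span a Lie algebra $L_R$. For diagonal $R$ with distinct entries it is $L(n)$, with $\lambda_i=(z^2-r_i)^{1/2}$.

Each odd polynomial $P(z)$ determines a flow $S_t=K_P$ of the hierarchy (Section~\ref{flows}). Its order is $\deg P$, and $P=z^3$ gives~\eqref{third}. The flow with $R=0$ and $P=z^d$ is called \emph{isotropic} and is written $S_t=K^0_d$.

\begin{theorem}\label{main}
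Let $n\ge3$, let $R$ be symmetric, and let $P$ be an odd monic polynomial of degree $d\ge3$. At every point of the jet space and for every $p\ge0$, the flow $S_t=K_P$ has
\begin{align*}
\W^p&\cong L_R\oplus\big(\so_{n-1}\otimes\C[\varepsilon]/(\varepsilon^p)\big)\oplus
\begin{cases}\C^{p+2},&2p<d,\\ H_5\oplus\C^{p-2},&2p>d,\end{cases}\\
\mathbb F^p&\cong L_R\oplus\big(\so_{n-1}\otimes\C[\varepsilon]/(\varepsilon^p)\big)\oplus
\begin{cases}\C^{p},&2p<d,\\ \C^{p+1},&2p>d.\end{cases}
\end{align*}
Here $\C^k$ is abelian and $H_5$ is the $5$-dimensional Heisenberg algebra. In particular, the WE algebra of each of these flows is $\C^2\oplus L_R$.
\end{theorem}

The computation of~\cite{ILMT} is the case $p=0$, $P=z^3$, with distinct $r_i$. Theorem~\ref{main} shows that the inverse limit of the $\W^p$ is the same for all flows, while the sequence $\W^p$ determines the order $d$. A summand $H_5$ is known to occur in the WE algebra of the KdV equation~\cite{vE}.

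The \emph{weight} of a differential monomial is the total number of $x$-derivatives in it.

\begin{theorem}\label{converse}
Let $n\ge5$ and let $d\ge3$ be odd. Consider a system $S_t=K^0_d+K'$ on the sphere, where $K'$ is a sum of differential monomials of odd weights $<d$ with arbitrary coefficients analytic in $S$. Its WE algebra is infinite-dimensional if and only if it is the flow $S_t=K_P$ for some symmetric $R$ and some $P$.
\end{theorem}

Section~\ref{general} defines the algebras. Section~\ref{hier} constructs a ZCR with values in the algebra stated in Theorem~\ref{main}, and the task is to prove that this ZCR is universal. The case $p=0$ is treated in Section~\ref{secWE} and the general case in Section~\ref{higher}. Theorem~\ref{converse} is proved in Section~\ref{secconv}.

The proof of Theorem~\ref{main} avoids explicit formulas for the higher flows. A filtration argument reduces every flow to an isotropic one, and restriction to great $2$-spheres reduces every $n$ to $n=3$. What remains are two lemmas on conservation laws, which are proved in Section~\ref{technical}.

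\begin{remark}
The isomorphisms in Theorem~\ref{main} are defined over $\mathbb R$ when the data are real, so the theorem also holds over $\mathbb R$. We do not treat the additional flows of even order that exist for $n=3$. The cases $n=3,4$ of Theorem~\ref{converse} are left open.
\end{remark}

\subsection{Conventions and notation}

Put $N=n-1$. Let $u^1,\dots,u^N$ be local coordinates on the sphere, let $u^i_k$ be their $x$-derivatives, and fix a point $a=(u^i_k=a^i_k)$ of the jet space. After an orthogonal transformation we may assume that $S=e_n$ at $a$, where $e_1,\dots,e_n$ is the standard basis. Unless stated otherwise, $u^i=s^i$. The point with all $a^i_k=0$ is the \emph{constant point}.

A \emph{series} is a formal power series in finitely many of the $u^i_k-a^i_k$, with coefficients in a vector space. Its \emph{order} is the largest $k$ that occurs. A series is a \emph{polynomial} if it is polynomial in the $u^i_k$ with $k\ge1$. The variable $u^i_k$ has weight $k$. Subscripts $u^i_k$ denote partial derivatives.

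\section{The definition and some properties of the algebras}\label{general}

In this section $u_t=K(u_0,\dots,u_d)$ is any evolution system with $N$ components.

\subsection{A normal form}

The \emph{curvature} of a pair $(A,B)$ of series with values in a Lie algebra $\LL$ is $Z=D_xB-D_tA+[A,B]$. The pair is a ZCR if $Z=0$. If $A$ then has order $\le p$, differentiation of $Z$ shows that $B$ has order $\le p+d-1$.

A \emph{gauge transformation} is $g=\exp Y$, where $Y$ is an $\LL$-valued series with $Y(a)=0$. It conjugates the operators $D_x+A$ and $D_t+B$, products being taken in the enveloping algebra.

It is convenient to refine the order. We say that $A$ has \emph{level} $\le 2p$ if it has order $\le p$. For $p\ge1$, it has level $\le 2p-1$ if moreover it is affine in $u^1_p,\dots,u^N_p$. The level of a ZCR is that of $A$.

Write $y_{kN+i}=u^i_k-a^i_k$. Following~\cite{I,IM}, call $A$ \emph{normal} if for every $s\ge1$ the series $A_{y_{s+N}}$ vanishes when all $y_r$ with $r>s$ are set to zero.

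\begin{lemma}\label{normal}
\textup{(a)} If an operator-valued series $A$ is normal and $D_xY+AY=0$, then $Y$ is constant.

\textup{(b)} Each ZCR is made normal by exactly one gauge transformation. If $A$ has order $\le p$, this transformation has order $\le p-1$, so it does not increase the level.
\end{lemma}

\begin{proof}
(a) Let $y_s$ be the last variable occurring in $Y$. Differentiation in $y_{s+N}$ gives $Y_{y_s}+A_{y_{s+N}}Y=0$. Setting $y_r=0$ for $r>s$, we get $Y_{y_s}=0$, a contradiction.

(b) For $s=pN,\dots,1$ in turn, apply the transformation $g(y_1,\dots,y_s)$ defined by $g_{y_s}=g\,A_{y_{s+N}}|_{y_r=0,\,r>s}$ and $g|_{y_s=0}=1$. It achieves the $s$-th condition and preserves those with larger indices. If $g$ connects two normal series $A,A'$, then $D_xg+A'g-gA=0$, and $g=1$ by~(a).
\end{proof}

Let $\W_m$ be the Lie algebra generated by the coefficients of a general normal pair $(A,B)$ of level $\le m$, with $B$ of the order found above, subject to $Z=0$. We call this pair the \emph{tautological} ZCR. Set $\W^p=\W_{2p}$. Then $\W^0$ is the WE algebra as defined in~\cite{ILMT}.

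By Lemma~\ref{normal}, homomorphisms $\W_m\to\LL$ correspond bijectively to gauge classes of $\LL$-valued ZCRs of level $\le m$. Also, the tautological ZCR cannot be gauged into a proper subalgebra. Let $\chi_x,\chi_t\colon\W_m\to\C$ correspond to the ZCRs $(1,0)$ and $(0,1)$.

\begin{lemma}\label{integ}
Let $C$ be an operator-valued polynomial of weight $\le1$. If $f=D_xY+CY$ is a polynomial of weight $\le l$, where $l\ge1$, then $Y$ is a polynomial of weight $\le l-1$.
\end{lemma}

\begin{proof}
For $k\ge1$ we have $Y_{u_k}=f_{u_{k+1}}-(D_x+C)Y_{u_{k+1}}$. By descending induction, $Y_{u_k}$ is a polynomial of weight $\le l-1-k$.
\end{proof}

\subsection{The characteristic element and the symbol}

For any pair $(A,B)$ put $\DD_x=D_x+\ad A$, $\DD_t=D_t+\ad B$, and
\[
\psi_i=\sum_k(-\DD_x)^kA_{u^i_k},\qquad
\Theta_i=\DD_t\psi_i+\sum_{k,l}(-\DD_x)^k\big(K^l_{u^i_k}\psi_l\big).
\]
Here $\psi$ is the characteristic element of Marvan~\cite{Mar} and Sakovich~\cite{Sak}.

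Let $\delta$ be the variation $\delta u^i=\phi^i$, commuting with $D_x$ and $D_t$. Integration by parts gives $\delta A=\sum\psi_i\phi^i+\DD_x\vartheta$, where $\vartheta$ is built from $A$. Since $\delta Z=\DD_x\delta B-\DD_t\delta A$ and $[\DD_x,\DD_t]=\ad Z$, we have
\begin{equation}\label{char}
\sum_i\Theta_i\phi^i\equiv[Z,\vartheta]-\delta Z\pmod{\operatorname{im}\DD_x}.
\end{equation}
In particular, $\Theta_i=0$ for a ZCR.

Let $A$ have level $\le m$, where $m\ge1$. Then $\psi$ has order $\le m$, and we call $X_{ij}=(\psi_i)_{u^j_m}$ the \emph{symbol} of $A$. Explicitly,
\[
(-1)^pX_{ij}=\begin{cases}
A_{u^i_pu^j_p},&m=2p,\\
A_{u^i_pu^j_{p-1}}-A_{u^j_pu^i_{p-1}}+[A_{u^j_p},A_{u^i_p}],&m=2p-1.
\end{cases}
\]
So $X$ is a bilinear form on the tangent space, symmetric for even $m$ and skew for odd $m$. Gauge transformations of order $\le p-1$ conjugate it.

If $X=0$, the level can be lowered. This is clear for even $m$. For odd $m$ the connection $\sum_iA_{u^i_p}du^i_{p-1}$ is flat and can be gauged away. Hence the kernel $\KK_m$ of the surjection $\W_m\to\W_{m-1}$ is the ideal generated by the coefficients of the tautological symbol.

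\section{The hierarchy and its zero-curvature representations}\label{hier}

\subsection{The flows}\label{flows}

We recall the hierarchy of~\cite{GS,Skr}, using the dressing procedure of Drinfeld and Sokolov~\cite{DS}. Let $\GG$ be the Lie algebra of series $\sum_{j\le j_0}z^jX_j$, where $X_j\in\so_n$ for even $j$ and $X_j$ has the form $\hat y$ for odd $j$. Then $\GG=L_R\oplus\GG_{\le0}$. Denote the projection onto $L_R$ by the subscript $+$.

Put $U=\widehat{\Lambda S}$ and $E=\hat e_n$. The operator $\ad E$ on $\so_{n,1}$ is semisimple, with kernel $\so_N\oplus\C E$. The orthogonal matrix
\[
F=1+S\wedge e_n+(S\wedge e_n)^2/(1+s^n)
\]
takes $e_n$ to $S$. Solving order by order in $z$, one finds a unique $Y=\sum_{i\ge1}z^{-i}Y_i\in\GG$, with $Y_i\in\operatorname{im}\ad E$, such that $G=Fe^Y$ satisfies
\begin{equation}\label{dressx}
G^{-1}(D_x+U)G=D_x+zE+h,\qquad h=\sum_{i\ge0}z^{-i}h_i,\quad [E,h]=0.
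\end{equation}
Here $h_0$ is the Levi-Civita connection of the sphere in the frame $F$. Another frame $Fk$, with $k\in\mathrm{SO}_N$, would give $Gk$ in place of $G$.

The series $\Phi=GEG^{-1}$ satisfies $D_x\Phi+[U,\Phi]=0$. For an odd polynomial $P=\sum b_jz^j$ put $V_P=(P\Phi)_+$ and $V_P^-=P\Phi-V_P=\sum_{i\ge0}z^{-i}V^-_i$. Then $D_xV_P+[U,V_P]$ lies in $L_R\cap\GG_{\le1}$ and equals $\widehat{\Lambda K_P}$, where $K_P=V_0^-S$. This defines the flow $S_t=K_P$ and its ZCR $(U,V_P)$. For $P=z^3$ one gets
\[
V_P=D_x^2U+[D_xU,U]+\big(z^2+\tfrac12\langle S,RS\rangle+\tfrac32\langle S_x,S_x\rangle\big)U,
\]
which gives~\eqref{third}, as in~\cite{GS,ILMT}. Further,
\begin{equation}\label{dresst}
G^{-1}(D_t+V_P)G=D_t+PE+h^P,\qquad h^P=\sum_{i\ge0}z^{-i}h^P_i .
\end{equation}
Since~\eqref{dressx} and~\eqref{dresst} commute, induction on $i$ gives $[E,h^P_i]=0$. Thus $D_t\Phi+[V_P,\Phi]=0$, and for two polynomials $P,Q$ we get
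\[
D_{t_P}V_Q-D_{t_Q}V_P+[V_P,V_Q]=[V_P^-,V_Q^-]_+=0.
\]
So the flows commute, and so do the operators~\eqref{dresst} for different $P$.

From now on $P$ is monic of degree $d\ge3$. The construction is homogeneous if $z,R,b_j$ are given the weights $1,2,d-j$. Hence the top-weight part of each object is its value for the isotropic flow. The isotropic flows are $\mathrm O_n$-invariant. On a great sphere through $e_n$, their construction restricts to the same construction for smaller $n$.

Let $R=0$, $v=F^{-1}S_x\in\C^N$ and $v_k=(D_x+h_0)^kv$. Then $F^{-1}D_xF=h_0+v\wedge e_n$, so $Y_i$ and $h_i$ for $i\ge1$ are $\mathrm O_N$-equivariant polynomials in the $v_k$. The linear part of~\eqref{dressx} gives $Y_i=\hat v_{i-1}$ for odd $i$ and $Y_i=v_{i-1}\wedge e_n$ for even $i$. The quadratic part of $h-h_0$ is $\frac12[v\wedge e_n,Y]$. Therefore, up to terms of degree $\ge3$ in the $v_k$,
\begin{equation}\label{lead}
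K^0_d=Fv_{d-1},\qquad
h_i=\begin{cases}-\frac12\langle v,v_{i-1}\rangle E,&i\text{ odd},\\
-\frac12\,v\wedge v_{i-1},&i\ge2\text{ even}.\end{cases}
\end{equation}
Let $\Gamma$ denote the Christoffel symbols. Expanding the covariant derivatives in $Fv_{d-1}$, we see that every flow has the form
\begin{equation}\label{form}
u_t=K=u_d+\frac12\sum_{k=1}^{d-1}\binom dk\Gamma(u_k,u_{d-k})+\cdots .
\end{equation}
Each omitted monomial either has weight $\le d-2$, or has weight $d$ and at least three factors $u_k$ with $k\ge1$.

\subsection{A candidate for the universal ZCR}

For odd $i$ write $h_i=\rho_iE$ and $h_i^P=\sigma_iE$. Then $D_t\rho_i=D_x\sigma_i$. The next identity is of a type familiar from the theory of tau-functions~\cite{HM}.

\begin{lemma}\label{tau}
One has $\sigma_1=\sum_jjb_j\rho_j+D_x\tau$, where $\tau=\frac12\res P\tr(G_zG^{-1}\Phi)$ and $\res$ denotes the coefficient of $z^{-1}$.
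\end{lemma}

\begin{proof}
By~\eqref{dresst}, $e^Yh^Pe^{-Y}=F^{-1}D_tF+D_t(e^Y)e^{-Y}-F^{-1}V_P^-F$. Pairing the coefficient of $z^{-1}$ with $E$ gives $2\sigma_1=-\tr(\hat SV_1^-)$. Since $U_z=z\widehat{\Lambda^{-1}S}=\hat S+O(z^{-2})$, the trace $\tr(U_zV_P)$ is polynomial in $z$. Hence $\res P\tr(U_z\Phi)=\res\tr(U_zV_P^-)=-2\sigma_1$.

Differentiating~\eqref{dressx} in $z$ and pairing with $E$, we get
\[
2-2\sum_{i\text{ odd}}i\rho_iz^{-i-1}=\tr(U_z\Phi)+D_x\tr(G_zG^{-1}\Phi).
\]
It remains to multiply by $P$ and take residues.
\end{proof}

Let $\mathfrak H$ be the Lie algebra with basis $\bx,\bt,\bc,\bq_1,\bq_3,\dots$ whose only nonzero brackets are
\[
[\bx,\bq_1]=\bc,\qquad[\bt,\bq_j]=jb_j\bc .
\]
Put $\PP=L_R\oplus\so_N[z^{-2}]\oplus\mathfrak H$. Let $\zz_i=z^{-i}\so_N$ for even $i\ge0$ and $\zz_i=\C\bq_i$ for odd $i$.

Define $\PP_m$ as the quotient of $\PP$ by the ideal generated by all $\zz_i$ with $i\ge m$. This ideal is the span of these $\zz_i$, together with $\bc$ if $m\le d$. Thus $\PP_{2p}$ is the algebra stated for $\W^p$ in Theorem~\ref{main}.

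Give the elements~\eqref{LR} the degrees $2k+1$ and $2k+2$, and give $\zz_i,\bx,\bt,\bc$ the degrees $-i,1,d,0$. Then $\PP_m$ is filtered, and $\gr\PP_m$ is the algebra $\PP^0_m$ of the isotropic flow. By Lemma~\ref{tau}, the formulas
\begin{align*}
A&=U+\sum_{i\text{ even}}z^{-i}h_i+\bx+\sum_{i\text{ odd}}\rho_i\bq_i,\\
B&=V_P+\sum_{i\text{ even}}z^{-i}h^P_i+\bt+\sum_{i\text{ odd}}\sigma_i\bq_i-\tau\bc
\end{align*}
define a $\PP_m$-valued ZCR with the following property:
\begin{equation}\label{wt}
\text{the components of degree $j$ of $A,B$ have weights $\le1-j$, $\le d-j$.}
\end{equation}

We now lower its level. Call a polynomial \emph{reduced} if in each monomial the two highest orders $k_1\ge k_2$ of its factors satisfy $k_1\le k_2+1$, where missing orders count as $0$. A reduced polynomial of weight $\le m$ has level $\le m$. The components $U,h_0,\rho_1$ are already reduced.

Integration by parts, by a fixed linear rule, writes any $\zz_i$-valued polynomial as a reduced one plus $(D_x+\ad h_0)\gamma$. It preserves weights and does not decrease the number of factors $u_k$, $k\ge1$. For $i=2,\dots,m-1$ in turn, apply this rule to the $\zz_i$-component of $A$ and conjugate by $\exp\gamma$. This preserves~\eqref{wt}, and the other components of $A$ change only in degrees below $-i$.

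The result is a ZCR $\Omega_m$ of level $\le m$. Its top-weight part is the ZCR $\Omega^0_m$ of the isotropic flow. For $m\ge1$, only the $\zz_{m-1}$-component contributes to its symbol. By~\eqref{lead}, this symbol at $a$ is a nonzero multiple of
\begin{equation}\label{stand}
\langle y,y'\rangle\,\bq_{m-1}\quad(m\text{ even}),\qquad z^{1-m}\,y\wedge y'\quad(m\text{ odd}).
\end{equation}
For $m=1$ it is the curvature of the sphere. Let $\pi_m\colon\W_m\to\PP_m$ be the homomorphism corresponding to $\Omega_m$. Our goal is to show that $\pi_m$ is bijective.

\subsection{Three lemmas on conservation laws}

Here the flow is isotropic and $a$ is the constant point. The first lemma is standard in the symbolic method, see~\cite{SW}.

\begin{lemma}\label{nonres}
A conserved density of $u_t=u_d$ that is homogeneous of degree $j\ge3$ in the variables $u^i_k$, $k\ge0$, is a total derivative.
\end{lemma}

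\begin{proof}
Evaluate its polarization on $e^{\xi_1x},\dots,e^{\xi_jx}$ to get a tensor-valued polynomial $f(\xi)$. The density is conserved if and only if $\sum\xi_i$ divides $f\sum\xi_i^d$. It is a total derivative if and only if $\sum\xi_i$ divides $f$. But $\sum\xi_i^d\ne0$ at $(1,1,-2,0,\dots,0)$.
\end{proof}

Now let $n=3$, and use the coordinates $w,\bar w=(s^1\pm\sqrt{-1}\,s^2)/(1+s^3)$. Let $J\in\so_2$ be the operator $y\mapsto\sqrt{-1}\,e_3\times y$. For even $i$ write $h_i=\rho_iJ$, $h^P_i=\sigma_iJ$ and $\bq_i=z^{-i}J$. For a finite sum $f=\sum_{i\ge0}f_iz^{i-1}$ put $\rho_f=\sum f_i\rho_i$ and $\sigma_f=\sum f_i\sigma_i$. A series is \emph{exact} if it lies in $\operatorname{im}D_x+\operatorname{im}D_t$.

\begin{lemma}[Section~\ref{technical}]\label{charged}
Let $\nu\in\C$ and $(D_x+\nu\rho_0)\beta=(D_t+\nu\sigma_0)\alpha$. Then the parts of $\alpha$ of bidegree $(2,0)$ and $(0,2)$ in the jets of $w,\bar w$ are total derivatives.
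\end{lemma}

\begin{lemma}[Section~\ref{technical}]\label{waves}
Suppose that $\kappa_0+\sigma_f-\rho_g+\sum\kappa_{ij}\rho_i\sigma_j$ is exact, where $\kappa_0$ and $\kappa_{ij}=-\kappa_{ji}$ are constants and the sum is finite. Then $g\in\C z^{d-1}$.
\end{lemma}

\section{The WE algebra of an arbitrary flow}\label{secWE}

\begin{lemma}\label{pres}
The algebra $L_0$ is given by the generators $C_i=z\hat e_i$ and the relations
\begin{equation}\label{rel}
[C_i,[C_j,C_k]]=0,\qquad[C_i,[C_i,C_k]]=[C_j,[C_j,C_k]]
\end{equation}
for distinct $i,j,k$. For $n=3$, the $\so_3$-module $H_2(L_0)$ is irreducible of dimension $5$.
\end{lemma}

\begin{proof}
We use the following case of the Garland--Lepowsky theorem~\cite{GL}. Let $\alpha_*$ be a simple root of an affine Kac--Moody algebra. Let $\mathfrak u$ be the sum of the root spaces of the positive roots involving $\alpha_*$, graded by the multiplicity of $\alpha_*$. Then $H_2(\mathfrak u)$ is a sum of irreducible modules over the Levi subalgebra, one for each simple root $\alpha$ adjacent to $\alpha_*$, lying in degree $1-\langle\alpha,\alpha_*^\vee\rangle$.

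By~\cite[Ch.~8]{Kac}, $L_0$ is such an algebra $\mathfrak u$. The type is $A_1^{(1)}$ for $n=3$, $B_l^{(1)}$ for $n=2l$, and $D_{l+1}^{(2)}$ for $n=2l+1\ge5$. The root $\alpha_*$ restricts to the lowest weight of $\C^n$, so $\langle\alpha,\alpha_*^\vee\rangle=-2$ for each adjacent $\alpha$. Hence $L_0$ is defined by its cubic relations.

Relations~\eqref{rel} hold in $L_0$ and leave at most $n$ dimensions in degree $3$, so they span all cubic relations. For $n=3$ the cubic part of the free Lie algebra is a sum of irreducible modules of dimensions $5$ and $3$, which gives the last claim.
\end{proof}

Consider any system $S_t=K^0_d+K'$, where $K'$ is a polynomial of weight $<d$, and let $(A,B)$ be the tautological ZCR of $\W_0$. By Lemma~\ref{integ}, $B$ is a polynomial of weight $\le d-1$. So we may take $a$ to be the constant point.

\begin{lemma}\label{linear}
One has $A=C_0+C(S)$, where $C(y)=\sum y^iC_i$ and $C_0,\dots,C_n\in\W_0$.
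\end{lemma}

\begin{proof}
The weight $d$ part of $Z=0$ says that $A$ is a conserved density of the isotropic flow. The same argument for $(U,V_P)$ shows that each $s^i$ is such a density. Subtract from $A$ an expression $C_0+C(S)$ so that the remainder is $q(u)+O(u^3)$, where $q$ is quadratic and has no term $(u^1)^2$.

Apply Lemma~\ref{charged} with $\nu=0$ to the components of the remainder on each coordinate $2$-sphere through $e_n$. It shows that $q$ is proportional to the metric on each coordinate plane, so $q=0$. If the remainder were nonzero, its lowest homogeneous part would be a total derivative by Lemma~\ref{nonres}. This is impossible for a function of $u_0$.
\end{proof}

\begin{proposition}\label{WEprop}
For every flow $S_t=K_P$, the homomorphism $\pi_0\colon\W_0\to\PP_0=\C^2\oplus L_R$ is an isomorphism.
\end{proposition}

\begin{proof}
First let the flow be isotropic. It is invariant under $u\mapsto-u$, so $K=u_d+O(u^3)$. Put $T=\ad(C_0+C_n)$. The linear part of $Z=0$ shows that the coefficients of $u^j_{d-1}$ and $u^j_{d-2}$ in $B$ are $C_j$ and $-TC_j$.

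Up to quadratic terms, $\psi_i=C_i-u^iC_n$ and $\Theta_i=\DD_t\psi_i-\DD_x^d\psi_i$. The linear part of $\DD_x^d\psi_i$ is
\[
-(D_x+T)^d(u^iC_n)+\sum_j\sum_{k+l=d-1}(D_x+T)^k\big(u^j[C_j,T^lC_i]\big).
\]
So the coefficients of $u^j_{d-1}$ and $u^j_{d-2}$ in $\Theta_i=0$ give
\[
d\,\delta_{ij}TC_n=0,\qquad\tbinom d2\delta_{ij}T^2C_n-d\,T[C_j,C_i]=0,\qquad i,j\le N.
\]

A Killing field $\xi$ of the sphere commutes with $D_x$ and $D_t$. Hence $(1+\epsilon\xi)(A,B)$ is a ZCR with values in $\W_0[\epsilon]/(\epsilon^2)$, and it defines a derivation of $\W_0$. In this way $\so_n$ acts on $\W_0$, annihilating $C_0$ and acting on the $C(y)$ as on vectors.

Therefore $[C_0,C_n]=0$ implies $[C_0,C(y)]=0$ for all $y$. Next, $[C_n,[C_j,C_i]]=0$ implies $[C(y),[C(y'),C(y'')]]=0$ for all orthonormal triples. The triples $(e_i,e_j,e_k)$ and $(e_i+e_j,e_i-e_j,e_k)$, normalized, give~\eqref{rel}.

By Lemma~\ref{pres} we get a homomorphism $\varphi\colon L_0\to\W_0$. The series $B'=B-\varphi(V_P)$ satisfies $\DD_xB'=0$. By Lemma~\ref{normal}(a) it is constant, and so it commutes with $C_0,\dots,C_n$. Extending $\varphi$ by $\bx\mapsto C_0$, $\bt\mapsto B'$, we obtain the inverse of $\pi_0$.

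For a general system $S_t=K^0_d+K'$ we use a filtration, as in~\cite{RM,ILMT}. Assign degree $1$ to the coefficients of $A$, and degree $d-k\ge1$ to the coefficients of monomials of weight $k$ in $B$. The top-degree parts of the relations are the relations of the isotropic flow. This gives a surjection
\begin{equation}\label{grW}
\C^2\oplus L_0\longrightarrow\gr\W_0 .
\end{equation}
For the flow $K_P$, the map $\pi_0$ is filtered by~\eqref{wt}, and the composition of~\eqref{grW} with $\gr\pi_0$ is the identity. Hence $\gr\pi_0$ and $\pi_0$ are bijective.
\end{proof}

\section{The algebras of higher order}\label{higher}

\subsection{The symbol is parallel}

For a pair $(A,B)$ of level $\le m$, $m\ge1$, put
\[
\nabla X=\DD_xX-X(\Gamma(u_1,\cdot),\cdot)-X(\cdot,\Gamma(u_1,\cdot)).
\]

\begin{lemma}\label{parallel}
\textup{(a)} If $Z=0$, then $\nabla X=0$.

\textup{(b)} Let $I\subset\LL$ be an abelian ideal such that $A$ is polynomial modulo $I$ and $Z$ is an $I$-valued polynomial. Then $\nabla X$ is an $I$-valued polynomial.
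\end{lemma}

\begin{proof}
In case (a) we compute exactly, and in case (b) modulo $I$-valued polynomials. The latter are stable under differentiation and under brackets with anything built from $A$. In both cases $\Theta_i\equiv0$ by~\eqref{char}. Descending differentiation of $Z$ gives $B_{u_k}\equiv0$ for $k\ge m+d$, and $B_{u^j_{m+d-1}}\equiv A_{u^j_m}$.

By~\eqref{form}, $K_{u_d}=1$, $K_{u_{d-1}}=d\,\Gamma(u_1,\cdot)$, and $K^l_{u^i_ku^j_{d-k}}=\binom dk\Gamma^l_{ij}$ for $0<k<d$. Put
\[
M=(\psi_i)_{u^j_{m-1}}+[A_{u^j_m},\psi_i]
\]
and differentiate $\Theta_i$ in $u^j_{m+d-1}$. With summation over $l$ and $r$, the contributions are as follows.
\begin{itemize}
\item The term $\DD_t\psi_i$ gives $M+d\,X_{il}\Gamma^l_{rj}u^r_1$.
\item The term $k=d$ gives $-M-d\,\DD_xX_{ij}$.
\item The term $k=d-1$ gives $d\,\Gamma^l_{ri}u^r_1X_{lj}$.
\item If $m=1$, each term with $0<k<d$ gives in addition $(-1)^k\binom dk\Gamma^l_{ij}\psi_l$.
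\end{itemize}
The contributions of the last kind cancel, because $d$ is odd. The total is $-d\,(\nabla X)_{ij}$.
\end{proof}

We prove by induction on $m$ that $\pi_m$ is bijective. Let $m\ge1$ and suppose that $\pi_{m-1}$ is bijective. Let $\theta\colon\W_m\to\so_N$ correspond to the ZCR $(h_0,h_0^P)$. Both $\theta$ and $\chi_t$ factor through $\pi_m$.

The algebra $\W_m$ acts on $\operatorname{Hom}(\C^N\otimes\C^N,\W_m)$ through $\ad$ and $\theta$. Write the tautological symbol $X$ in the frame in which $h_0$ is normal. Then Lemma~\ref{parallel}(a) says that $(D_x+A)X=0$, and the same equation holds for $X^{(j)}=(D_t+B)^jX$. By Lemma~\ref{normal}(a) all $X^{(j)}$ are constant. So $AX^{(j)}=0$ and $BX^{(j)}=X^{(j+1)}$, which means that
\begin{equation}\label{action}
[f,X^{(j)}(\zeta)]=X^{(j)}(\theta(f)\zeta)+\chi_t(f)X^{(j+1)}(\zeta)
\end{equation}
for all $f\in\W_m$ and $\zeta\in\C^N\otimes\C^N$. Thus $\KK_m$ is spanned by the elements $X^{(j)}(\zeta)$.

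By~\eqref{stand}, $\pi_m(\KK_m)$ is $\zz_{m-1}$, together with $\bc$ if $m=d+1$. This is the kernel of $\PP_m\to\PP_{m-1}$. Hence $\pi_m$ is surjective, and $I=\ker\pi_m$ lies in $\KK_m$. By~\eqref{action}, $I$ is abelian, and $f$ acts on it as $\theta(f)+\chi_t(f)\mu$, where $\mu$ is an operator commuting with $\so_N$.

Choose a linear section $s\colon\PP_m\to\W_m$, with cocycle $\kappa(f,f')=[sf,sf']-s[f,f']$. After a gauge transformation, the tautological ZCR becomes $s(\Omega_m)+(\alpha,\beta)$, where $\alpha,\beta$ take values in $I$ and $\alpha$ has level $\le m$. Writing $\Omega_m=(A,B)$ from now on, we have
\begin{equation}\label{ext}
\nabla_x\beta-\nabla_t\alpha+\kappa(A,B)=0,\qquad\nabla_x=D_x+h_0,\quad\nabla_t=D_t+h_0^P+\mu .
\end{equation}
We must show that $I=0$.

\subsection{Isotropic flows at the constant point}\label{iso}

In this case $\W_m$ is graded. The coefficient of a monomial of weight $k$ in the first or second component of the tautological ZCR has degree $1-k$ or $d-k$, respectively. Then $X^{(j)}$ has degree $1-m+jd$.

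Let $n=3$. The symmetric tensors ($m$ even) or skew tensors ($m$ odd) have a basis of eigenvectors of $J$. It consists of $\zeta_0$ with eigenvalue $0$ and, for even $m$, of $\zeta_\pm$ with eigenvalues $\pm2$. The latter are the squares of $\pd_w$ and $\pd_{\bar w}$.

The nonzero elements among the $X^{(j)}(\zeta_0)$ and $X^{(j)}(\zeta_\pm)$ are linearly independent, since they differ in degree or eigenvalue. Put $j_0=2$ if $m=d+1$, and $j_0=1$ otherwise. By~\eqref{stand} and~\eqref{action}, $I$ is spanned by all $X^{(j)}(\zeta_\pm)$ and by the $X^{(j)}(\zeta_0)$ with $j\ge j_0$.

Suppose that $I\neq0$. Then one of $X(\zeta_+)$, $X(\zeta_-)$, $X^{(j_0)}(\zeta_0)$ is nonzero. The other spanning elements of $I$ span an ideal. Modulo this ideal, \eqref{ext} is a scalar equation with $\mu=0$.

\emph{The case $X(\zeta_\pm)\ne0$.} The central element $\bq_0\in\PP_m$ acts invertibly on the one-dimensional kernel. The centralizer of its lift therefore splits the extension, and we may take $\kappa=0$. Since $X(\zeta_\pm)\ne0$, the density $\alpha$, of order $\le p=m/2$, contains $w_p^2$ or $\bar w_p^2$. This contradicts Lemma~\ref{charged} with $\nu=\pm2$.

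\emph{The case $X^{(j_0)}(\zeta_0)\ne0$.} The extension is central. By~\eqref{action}, $\kappa(\bt,\bc)\ne0$ if $m=d+1$, and $\kappa(\bt,\bq_{m-1})\ne0$ otherwise.

If $\bc\ne0$ in $\PP_m$, then $\bc=[\bx,\bq_1]=\frac1d[\bt,\bq_d]$. Each basis element commutes with both $\bx,\bq_1$ or with both $\bt,\bq_d$. The cocycle identity then gives $\kappa(\cdot,\bc)=0$. So $m\ne d+1$.

Write $\PP_m=L_0\oplus\mathfrak N$. By~\eqref{ext}, $\kappa(A,B)$ is exact. The Killing fields make the space of series modulo exact ones an $\so_3$-module. In this module $\kappa(A,B)$ is a sum of three terms.
\begin{itemize}
\item The term from $L_0\times L_0$ depends only on the cohomology class of $\kappa|_{L_0}$, because $[U,V_P]$ is exact. By Lemma~\ref{pres} it lies in a quotient of the $5$-dimensional irreducible module.
\item The term from $\mathfrak N\times\mathfrak N$ is a combination of products $\rho\sigma'-\rho'\sigma$ of the conservation laws $(1,0)$, $(0,1)$, $(\rho_i,\sigma_i)$. Modulo exact series, such products depend only on the classes of the conservation laws. These classes are independent of the frame, hence invariant. So this term is invariant.
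\item For $f\in\mathfrak N$, the functional $\kappa(\cdot,f)$ vanishes on $[L_0,L_0]$. So the mixed term is a combination of products of the conservation laws above with those of density $s^i$. It lies in a sum of copies of $\C^3$.
\end{itemize}
The three types are different, so the second term is exact by itself. Apply Lemma~\ref{waves} to it, with $g=\sum\kappa(\bt,\bq_i)z^{i-1}$. We get $\kappa(\bt,\bq_{m-1})=0$, a contradiction.

Thus $\pi_m$ is bijective for $n=3$. Consequently, the symbol of any ZCR of level $\le m$ on the $2$-sphere has two properties at $a$: one has $X^{(j_0)}=0$, and for even $m$ the form $X$ is proportional to the metric.

Now let $n$ be arbitrary. Restrict the tautological ZCR to the coordinate $2$-spheres through $e_n$. The two properties hold on every coordinate plane of $\C^N$, hence on $\C^N$. Therefore $\dim\KK_m\le\dim\pi_m(\KK_m)<\infty$, and $I=0$.

\subsection{Arbitrary flows at arbitrary points}

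Let $p=\lceil m/2\rceil$. For an $I$-valued series $\gamma$ of order $\le p-1$, we may replace $(\alpha,\beta)$ in~\eqref{ext} by $(\alpha-\nabla_x\gamma,\beta-\nabla_t\gamma)$. This is a gauge transformation combined with the automorphism $\exp\ad\gamma(a)$.

\begin{lemma}\label{poly}
If $\alpha$ has level $\le m$ and $\nabla_x\beta-\nabla_t\alpha$ is a polynomial, then such a replacement makes $\alpha$ and $\beta$ polynomials.
\end{lemma}

\begin{proof}
By Lemma~\ref{integ} it suffices to make $\alpha$ polynomial. We use induction on $m$, the case $m=1$ being trivial. Let $m\ge2$. Apply Lemma~\ref{parallel}(b) to the pair $(h_0+\alpha,\,h_0^P+\mu+\beta)$ with values in $(\so_N\oplus\C\mu)\ltimes I$. Together with Lemma~\ref{integ}, it shows that the symbol of $\alpha$ is a polynomial.

There is a polynomial $\alpha'$ of level $\le m$ with the same symbol. It is given by Taylor's formula in $u_p$ for even $m$, and by the Poincar\'e homotopy formula in $u_{p-1}$ for odd $m$. Then $\alpha-\alpha'-\nabla_x\gamma$ has level $\le m-1$ for a suitable $\gamma$. The induction hypothesis applies to this series and $\beta-\nabla_t\gamma$.
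\end{proof}

Say that the triple $(s,\alpha,\beta)$ has \emph{weight $\le l$} if $\alpha,\beta$ are polynomials of weights $\le l+1$, $\le l+d$, and $\kappa(f,f')=0$ whenever $\deg f+\deg f'<-l$. The degrees in $\PP_m$ are bounded below. So by Lemma~\ref{poly} we may assume that this holds for some $l$. We show that $l$ can always be lowered.

Give $I$ the degree $-l$. Then $\W_m=s(\PP_m)\oplus I$ is a filtered Lie algebra. Its associated graded algebra $\mathfrak e$ is an extension of $\PP^0_m$ by $I$, in which $\mu$ has disappeared because $\deg\bt>0$. By~\eqref{wt}, the top-weight parts form an $\mathfrak e$-valued ZCR $s(\Omega^0_m)+(\alpha^0,\beta^0)$ of the isotropic flow, of level $\le m$.

This ZCR is polynomial, so it can be expanded at the constant point. By Section~\ref{iso} it is gauge equivalent to the image of $\Omega^0_m$ under a homomorphism $\PP^0_m\to\mathfrak e$. By uniqueness, both the homomorphism and the gauge transformation become the identity modulo $I$. Thus there are a linear map $b\colon\PP^0_m\to I$ and an $I$-valued series $\gamma$ such that $s+b$ is a homomorphism into $\mathfrak e$ and
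\[
(\alpha^0,\beta^0)=b(\Omega^0_m)+(\nabla_x\gamma,\nabla^0_t\gamma).
\]
Here $\nabla_t^0$ refers to the isotropic flow. The first component shows that $\gamma$ has order $\le p-1$.

By homogeneity, these statements remain true if we keep only the restriction of $b$ to degree $-l$ and the part of $\gamma$ of weight $l$. In the original problem, replace $s$ by $s+b$ and $(\alpha,\beta)$ by $(\alpha,\beta)-b(\Omega_m)-(\nabla_x\gamma,\nabla_t\gamma)$. The new triple has weight $\le l-1$.

Repeat this step indefinitely. For $l<0$ we have $\gamma=0$, and the maps $b$ are supported in distinct degrees. So the process converges to a triple with $\kappa=0$ and $\alpha=\beta=0$. Up to an automorphism, the tautological ZCR has then been gauged into the subalgebra $s(\PP_m)$. Hence $I=0$. This proves Theorem~\ref{main} for $\W^p$.

\subsection{Explicit dependence on $x$ and $t$}

Take $x=t=0$ at the base point. The algebra $\mathbb F^p$ of~\cite{IM} is defined like $\W^p$, for series that also depend on $x,t$. The normal form has the additional conditions $A|_{u=a}=0$ and $B|_{u=a,\,x=0}=0$. These are achieved by a unique further gauge transformation $g(x,t)$ with $g(0,0)=1$. Hence $\operatorname{Hom}(\mathbb F^p,\LL)$ is the set of normal $(x,t)$-dependent ZCRs of order $\le p$, modulo such $g(x,t)$.

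Such a ZCR $(A,B)$ is the same as an autonomous ZCR $(\pd_x+A,\pd_t+B)$ with values in $(\C\pd_x\oplus\C\pd_t)\ltimes\LL[[x,t]]$. It therefore corresponds to a homomorphism $\varphi$ from $\W^p=\PP_{2p}$ to this algebra that lifts $\chi_x\pd_x+\chi_t\pd_t$.

Since $[\bx,\bt]=0$, exactly one $g(x,t)$ makes $\varphi(\bx)=\pd_x$ and $\varphi(\bt)=\pd_t$. On the ideal $\PP'=\ker\chi_x\cap\ker\chi_t$ we then have
\[
\varphi(f)=\varphi_0\big(e^{\ad(x\bx+t\bt)}f\big),
\]
where $\varphi_0\colon\PP'\to\LL$ is an arbitrary homomorphism. This bijection is natural in $\LL$, so $\mathbb F^p\cong\PP'$. The proof of Theorem~\ref{main} is complete.

\section{A characterization of the hierarchy}\label{secconv}

We prove Theorem~\ref{converse}. One direction is Proposition~\ref{WEprop}. Suppose that $\W_0$ is infinite-dimensional.

A nonzero graded ideal of $L_0$ contains some $z^j\hat y\ne0$. Bracketing twice with $z^2\so_n$ shows that it contains all of degree $j+4$, so it has finite codimension. Hence~\eqref{grW} is injective on $L_0$. Since $K'$ has only odd weights, the parity of the degree defines a $\mathbb Z/2$-grading of $\W_0$.

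\emph{Step 1: the relations.} By Lemma~\ref{linear}, $A=C_0+C(S)$. We write $y$ for $C(y)$ and identify $[y,y']$ with $y\wedge y'$. Using~\eqref{grW}, parity and the character $\chi_x$, we get $[C_0,y]=0$ and
\[
[y,[y',y'']]=\langle y,y'\rangle Q(y'')-\langle y,y''\rangle Q(y')+T(y;y',y'').
\]
Here $Q$ is linear, with values combinations of triple brackets, and $T$ is trilinear with values in $\C^n$. For the same reasons, $\omega(y)=[y,Q(y)]$ lies in $\bigwedge^2\C^n$. Expanding $[[y,y'],[y,y']]=0$, we obtain
\begin{multline}\label{four}
\langle y',y'\rangle\omega(y)+\langle y,y\rangle\omega(y')-2\langle y,y'\rangle\omega(y,y')\\
=y\wedge T(y';y,y')-y'\wedge T(y;y,y'),
\end{multline}
where $\omega(y,y')$ is the polarization of $\omega$.

Let $y_1,\dots,y_5$ be orthonormal. By~\eqref{four}, the components of $\omega(y_1),\omega(y_2),\omega(y_3)$ along $y_4\wedge y_5$ have pairwise sums zero, so they vanish. Thus $y\wedge\omega(y)=0$ for all $y$. By exactness of the Koszul complex, $\omega(y)=y\wedge My$ for a linear map $M$. Replacing $Q$ by $Q-M$, we may assume that $\omega=0$.

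Now~\eqref{four} shows that $T(y;y,y')$ is a combination of $y$ and $y'$. Its coefficients are regular on the set of linearly independent pairs, whose complement has codimension $n-1\ge2$. So they are polynomials. By homogeneity and $T(y;y,y)=0$,
\[
T(y;y,y')=\langle Ry,y'\rangle y-\langle Ry,y\rangle y'
\]
for some matrix $R$. Equation~\eqref{four} says that $R$ is symmetric. Polarization and the Jacobi identity then give
\begin{equation}\label{relR}
[y,[y',y'']]=\langle y,y'\rangle Q(y'')-\langle y,y''\rangle Q(y')-\langle Ry,y'\rangle y''+\langle Ry,y''\rangle y'.
\end{equation}

The elements $\widehat{\Lambda y}$ satisfy these relations, with $Q(y)=z^2\widehat{\Lambda y}$. By Lemma~\ref{pres} and passage to graded algebras, the relations define $L_R$. Since~\eqref{grW} is injective on $L_0$, the elements $C(y)$ generate a copy of $L_R$.

By~\eqref{grW}, this copy, $C_0$ and $B(a)$ span $\W_0$. So the copy is the ideal $\ker\chi_x\cap\ker\chi_t$. The element $C_0$ centralizes it, and $B(a)$ acts on it as an odd derivation.

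\emph{Step 2: odd derivations of $L_R$ are inner.} Such a derivation sends $\widehat{\Lambda y}$ to $z^{2k}\Xi(y)$ plus lower terms, where $k\ge1$ and $\Xi(y)\in\so_n$. Apply it to~\eqref{relR} for a unit vector $y$ and $y',y''\perp y$. The top coefficient gives
\[
[\Xi(y),y'\wedge y'']\in y\wedge\C^n.
\]
So the component of $\Xi(y)$ in $\so(y^\perp)$ is central in $\so(y^\perp)$, and hence zero. By the Koszul complex again, $\Xi(y)=v\wedge y$ for a fixed vector $v$. Subtracting $\ad(z^{2k-2}\widehat{\Lambda v})$ lowers $k$, and the claim follows by induction.

\emph{Step 3: the flow.} The centre of $L_R$ is zero. So the adjoint action gives a homomorphism $\W_0\to L_R$, and with it an $L_R$-valued ZCR $(U,V)$ of our system. Write $G^{-1}(D_t+V)G=D_t+\tilde V$. As in Section~\ref{flows}, $[E,\tilde V]=0$, and therefore $D_x\tilde V+[h,\tilde V]=D_th$.

Consider the coefficients $\tilde V_j$ of $z^j$, $j\ge1$, in descending order. If the higher ones are constant multiples of $E$, then $D_x\tilde V_j+[h_0,\tilde V_j]=0$. For odd $j$ this makes $\tilde V_j$ a constant multiple of $E$. For even $j$ it makes $\tilde V_j$ a parallel $2$-form on the sphere, which must be zero.

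Hence $\tilde V\in PE+\GG_{\le0}$ for an odd polynomial $P$. So $V=(P\Phi)_+$, and the system is $S_t=K_P$. \qed

\section{Proofs of Lemmas~\ref{charged} and~\ref{waves}}\label{technical}

\textbf{Proof of Lemma~\ref{charged}.}
We pass to the third-order flow by an argument in the manner of Sanders and Wang~\cite{SW}, and then test a four-wave resonance, as in Zakharov and Schulman~\cite{ZS}.

By symmetry it suffices to treat bidegree $(2,0)$. The equation is invariant under rotations about $e_3$, so we may keep only the bidegrees $(j+2,j)$. Write $\alpha=\alpha_2+\alpha_4+\cdots$ by total degree. Subtracting a trivial solution, we may assume that $\alpha_2=\sum c_kw_k^2$. Put $\phi(\eta)=\sum c_k(-\eta^2)^k$. We must show that $\phi=0$.

Let $\nabla_x,\nabla_t$ be the two operators in the lemma, and let $\nabla_3$ be the analogous operator for the third-order flow. The three operators commute. For $R=0$, system~\eqref{third} reads
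\[
w_t=w_3-6\bar ww_1w_2+(\text{terms of degree}\ge5).
\]
The density $\alpha_2$ is conserved by $w_t=w_3$, with some flux $\beta_2$. The series $\alpha'=\nabla_3\alpha-\nabla_x\beta_2$ begins in degree $4$ and satisfies $\nabla_t\alpha'=\nabla_x(\nabla_3\beta-\nabla_t\beta_2)$. By Lemma~\ref{nonres} its quartic part is a total derivative. This part is
\begin{equation}\label{quartic}
D^{\mathrm{lin}}_3\alpha_4+g_3\alpha_2-g_1\beta_2-12\sum_kc_kw_kD_x^k(\bar ww_1w_2).
\end{equation}
Here $D^{\mathrm{lin}}_3$ is the derivative along $u_t=u_3$. The pair $(g_1,g_3)$ is the quadratic part of $\nu(\rho_0,\sigma_0)$ for the third-order flow, and it has bidegree $(1,1)$.

Substitute $\bar w=e^{-\xi x}$ and $w=\epsilon_1e^{\xi x}+\epsilon_2e^{\eta x}+\epsilon_3e^{-\eta x}$ in~\eqref{quartic}, and take the coefficient of $\epsilon_1\epsilon_2\epsilon_3$. The four exponents and their cubes both sum to zero. So total derivatives and $D^{\mathrm{lin}}_3\alpha_4$ contribute nothing.

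On a pair of exponents $\xi_1,\xi_2$, the flux of a quadratic conservation law of $u_t=u_3$ is its density times $\xi_1^2-\xi_1\xi_2+\xi_2^2$. This factor is the same for $(-\xi,\pm\eta)$ and $(\xi,\mp\eta)$. So in $g_3\alpha_2-g_1\beta_2$ only the pairing $(-\xi,\xi)$, $(\eta,-\eta)$ survives. There $g_1=\nu'\xi$ for a constant $\nu'$, and $\alpha_2=2\phi(\eta)$.

The last term of~\eqref{quartic} is equivalent to $-12\sum(-1)^kc_k\bar ww_{2k}w_1w_2$ and contributes $-24\xi\eta^2\phi(\eta)$. Altogether,
\[
6\xi\,\phi(\eta)\big(\nu'(\xi^2-\eta^2)-4\eta^2\big)=0.
\]
Hence $\phi=0$. \qed

\medskip
\textbf{Proof of Lemma~\ref{waves}.}
We average over small circular waves. Substitute
\[
S=e^{\vartheta J}S_0,\qquad\vartheta=\xi x,\qquad S_0=(\delta,0,c),\quad c=\sqrt{1-\delta^2}.
\]
Every series becomes a power series in $\delta$ with coefficients in $\C[\xi,e^{\pm\vartheta}]$.

This curve is preserved by the reflection $s^2\mapsto-s^2$ combined with $x\mapsto-x$. Since $K^0_d$ is equivariant and of odd weight, $K^0_d=\omega JS$ for some $\omega=\omega(\xi,\delta)$. So $D_x$ and $D_t$ act as $\xi\pd_\vartheta$ and $\omega\pd_\vartheta$, and exact series have zero mean in $\vartheta$. By equivariance $G=e^{\vartheta J}G_0e^{-\vartheta J}$, and the $\rho_i,\sigma_i$ do not depend on $\vartheta$. Hence the expression in the lemma vanishes on these waves.

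Consider the homomorphism $\so_{3,1}\to\so_3$ that is the identity on $\so_3$ and sends $\hat y$ to $\sqrt{-1}\,y\times(\cdot)$. It sends $E$ to $J$. Put $\rho=\sum\rho_iz^{-i}$, $\sigma=\sum\sigma_iz^{-i}$ and $P=z^d$. At $\vartheta=0$, the images of~\eqref{dressx} and~\eqref{dresst} are
\begin{align*}
G_0^{-1}(U+\xi J)G_0&=\lambda J,\qquad\lambda=z+\xi+\rho,\\
G_0^{-1}(V_P+\omega J)G_0&=(P+\omega+\sigma)J .
\end{align*}
Here $U+\xi J$ corresponds to the vector $zS_0+\xi e_3$. Therefore $\lambda^2=z^2+2c\xi z+\xi^2$, and
\[
V_P+\omega J=\pi(z)(U+\xi J),\qquad P+\omega+\sigma=\pi\lambda
\]
for a scalar series $\pi(z)$. Since $V_P$ is a polynomial in $z$ without constant term, $\pi$ is a polynomial and $\omega=\pi(0)\xi$. Thus $\pi$ is the polynomial part of $P/\lambda$.

For $\xi\ne0$ take $\zeta=-c\xi$ and $\epsilon=-\delta^2\xi^2/4$ as new parameters, and put $y=z-\zeta$. Then $\lambda^2=y^2-4\epsilon$. With all derivatives of $P$ evaluated at $\zeta$,
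\begin{align*}
\lambda&=y-2\epsilon y^{-1}-2\epsilon^2y^{-3}+O(\epsilon^3),\\
\pi&=P'+\tfrac12P''y+\tfrac16P'''y^2+O(y^3)+\epsilon\big(\tfrac13P'''+O(y)\big)+O(\epsilon^2).
\end{align*}
At each order in $\epsilon$, the functions $\rho$ and $\sigma$ are rational in $z$ with their only pole at $\zeta$. They vanish at $z=0$, because $\lambda(0)=\xi$. Hence $\rho_f=\res_{z=\zeta}f\lambda$ and $\sigma_f=\res_{z=\zeta}f\pi\lambda$, also when $f$ contains $z^{-1}$. This gives
\begin{align*}
\rho_f&=-2\epsilon f(\zeta)-\epsilon^2f''(\zeta)+O(\epsilon^3),\\
\sigma_f&=\rho_{P'f}+\epsilon^2P''(\zeta)f'(\zeta)+O(\epsilon^3).
\end{align*}
In particular, $\rho_i\sigma_j-\rho_j\sigma_i=O(\epsilon^3)$. The coefficient of $\epsilon$ in the expression of the lemma now gives $g=P'f$, and the coefficient of $\epsilon^2$ gives $P''f'=0$. So $f$ is constant and $g\in\C z^{d-1}$. \qed

\end{document}
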